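\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Equivariant birational geometry of Grassmannians]{A short proof of Florence's theorem on the equivariant birational geometry of Grassmannians}
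\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an algebra of finite dimension $n$ over an infinite field, let $0<r<n$, and put $d=\gcd(r,n)$. For a class of algebras that includes the \'etale ones, Florence proved that the Grassmannian $\G(r,A)$ is $\PGL_1(A)$-equivariantly birational to $\G(d,A)$ times an affine space with trivial action. His proof follows the Euclidean algorithm through a chain of incidence varieties. We prove the theorem in the same generality with one division of $n$ by $r$ and no induction (Theorem~\ref{main}). This division already splits off an affine space large enough to turn a stable birational equivalence into a birational one. The corresponding statement for generalized Severi--Brauer varieties follows by twisting.
\end{abstract}

\maketitle

\noindent{\bf Keywords.} Equivariant birational geometry, Grassmann bundles, no-name lemma, Severi--Brauer varieties.

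\section*{Introduction}

Let $K$ be an infinite field. Amitsur's conjecture \cite{Ami} predicts that two central simple $K$-algebras of equal degree have birational Severi--Brauer varieties as soon as they generate the same subgroup of the Brauer group. Koll\'ar \cite{Kol} has proved it when the degree is not a prime power; his paper also reviews the earlier work of Roquette, Tregub and Krashen. In questions of this kind, a \emph{stable} birational equivalence is usually easy to find. For example, let $C$ be central simple of degree $n$, let $0<r<n$, and put $d=\gcd(r,n)$. Each of the generalized Severi--Brauer varieties $SB(r,C)$ and $SB(d,C)$ becomes rational over the function field of the other. The two projections of their product therefore give the first of the following statements.

\medskip
i) $SB(r,C)\times\A^{d(n-d)}$ is birational to $SB(d,C)\times \A^{r(n-r)}$.

\smallskip
i$'$) $SB(r,C)$ is birational to $SB(d,C)\times \A^{r(n-r)-d(n-d)}$.
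\medskip

Affine factors cannot be cancelled in general \cite{BCSS}, so i$'$) requires a further argument. Florence deduced it from an equivariant theorem \cite[Th\'eor\`eme 3.3]{Flo}: if $A$ is a \emph{good} algebra of dimension $n$, for instance an \'etale one, then $\G(r,A)$ is $\PGL_1(A)$-equivariantly birational to $\G(d,A)$ times an affine space with trivial action. He attaches an incidence variety to each step of the Euclidean algorithm for $(n,r)$, using a flag of suitably general subspaces of $A$. He determines the relevant components by a tangent space computation, constructs dominant maps between consecutive varieties, and studies their fibres with Galois cocycles.

We show that one can stop after the first step. By duality, suppose that $r\le n/2$, and consider the main case $n=ur+t$ with $0<t<r$. The first of Florence's maps makes $\G(r,A)$ birationally a Grassmann bundle over $\G(t,A^*)$. A standard chart of this bundle splits off an affine space of dimension $t(u-1)(r-t)$, which is at least $td$. Now the choice of a $d$-plane inside a $t$-plane takes only $d(t-d)$ parameters, so we can trade part of the affine space for this choice. The resulting variety is a tower of two Grassmann bundles over $\G(d,A^*)$, and the no-name lemma trivializes both. No flag of general subspaces, tangent space or cocycle is needed. In exchange, the map to $\G(d,A)$ is less explicit than Florence's, since it depends on generic trivializations of vector bundles.

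The ingredients have the following sources. Good algebras, the incidence variety of Lemma~\ref{incidence} and the monomial subspaces of Lemma~\ref{etale} come from \cite{Flo}. The no-name lemma is classical \cite[\S4]{Dol}. Vector bundles with a weight, and their Grassmann bundles, are used as in the work of King and Schofield \cite{KS} and of Hoffmann \cite{Hof} on moduli of bundles on curves. Lemmas~\ref{noname} and~\ref{chart} are variants of their tools, and our variety of two-step flags plays the part of their Hecke correspondence; their arguments proceed by induction on the rank. The idea of spending an affine factor to make a stable equivalence birational is also known. Koll\'ar \cite[proof of Proposition 17]{Kol} applies it to the two projections of the variety of pointed subspaces, on the way to reproving Florence's corollary on tensor products. Finally, for maximal tori and $n\equiv1 \pmod r$, Hassett, Tschinkel and Zhang \cite[Theorem 13]{HTZ} construct a rational section of the quotient of the Grassmannian by Schubert calculus. The contribution of this note is the observation that one division always leaves enough room, and the resulting proof of the general theorem.

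Section~1 fixes the notation. Section~2 defines good algebras, checks that \'etale algebras are good, and proves the three lemmas we need. The theorem is proved in Section~3, and i$'$) in Section~4. No result of \cite{Flo} is used.

\section{Notation and reminders}

The field $K$ is infinite, and $A$ is an associative unital $K$-algebra of finite dimension $n$. A variety is an integral $K$-scheme of finite type. We write $\G(k,V)$ for the Grassmannian of $k$-dimensional subspaces of a vector space $V$, and $\Gr_B(k,\cV)$ for the Grassmann bundle of a vector bundle $\cV$ on $B$.

Put $G=\PGL_1(A)=\GL_1(A)/\Gm$. The group $\GL_1(A)$ acts on $A$ by left multiplication and on $A^*$ by the contragredient representation. Orthogonality gives a $G$-isomorphism $\G(k,A)\simeq\G(n-k,A^*)$. For two $G$-varieties, $X\sim Y$ means that they have nonempty $G$-stable open subsets which are equivariantly isomorphic. \emph{The action on a factor $\A^m$ is always trivial.}

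An element $z\in A$ operates on $A$ by $x\mapsto xz$, and on $A^*$ by the transposed map. These operators commute with $\GL_1(A)$. If $U\subset A$ is a subspace and $E$ is a subspace of $A$ or of $A^*$, we denote by $U*E$ the span of the images of $E$ under the elements of $U$. For $E\subset A$ and $F\subset A^*$, we have
\begin{equation}\label{adj}
\langle U*E,F\rangle=0\iff\langle E,U*F\rangle=0 .
\end{equation}

A $G$-variety $B$ is \emph{generically free} if the action is free, in the scheme-theoretic sense, on a nonempty stable open subset. Any $G$-variety with a dominant equivariant morphism to $B$ is then generically free too. We use two standard facts. First, a generically free $B$ has a nonempty stable open subset $B_0$ which is a $G$-torsor over a variety $B_0/G$ (Gabriel, \cite[Exp.~V, Th\'eor\`eme 8.1]{SGA3}). Second, every $G$-equivariant vector bundle on $B_0$ is the pullback of a vector bundle on $B_0/G$ (faithfully flat descent, \cite[Exp.~VIII, \S1]{SGA1}).

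A \emph{bundle of weight $w$} on a $G$-variety $B$ is a $\GL_1(A)$-equivariant vector bundle, defined on a nonempty stable open subset of $B$, on which a scalar $\lambda\in\Gm$ acts by $\lambda^w$. We shrink this open subset whenever convenient. The Grassmann bundles of such a bundle are $G$-varieties. The constant bundles $A$ and $A^*$ have weights $1$ and $-1$. Weights pass to equivariant subbundles, quotients and pullbacks, and duality changes their sign. The \emph{index} $\ind(B)$ is the greatest common divisor of the ranks of all bundles of weight $\pm1$ on $B$.

\section{Some tools}

\begin{defi}\label{good}
The algebra $A$ is good if it satisfies the two conditions below.

\noindent{\rm(G1)} For all positive integers $u,r,t$ with $ur+t\le n$ and $ut+r\le n$, there are subspaces $U\subset A$, $E\subset A$ and $F\subset A^*$, of dimensions $u$, $r$ and $t$, such that
\[
\dim U*E=ur,\qquad \dim U*F=ut,\qquad \langle U*E,F\rangle=0 .
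\]
{\rm(G2)} The $G$-variety $\G(k,A)$ is generically free for $0<k<n$.
\end{defi}

\begin{rem}
In \cite[D\'efinition 2.5]{Flo}, the subspace $U$ is moreover required to depend only on $u$. Every algebra that is good in Florence's sense is therefore good in ours. Both conditions are symmetric in $A$ and $A^*$: for (G1), exchange $r$ and $t$ and use \eqref{adj}; for (G2), use orthogonality.
\end{rem}

The next lemma provides examples. It plays no role in the proof of Theorem~\ref{main}.

\begin{lem}\label{etale}
Every \'etale algebra is good.
\end{lem}

\begin{proof}
As $K$ is infinite, $A$ has a basis $1,x,\dots,x^{n-1}$. Let $\ell_j(a)$ be the coefficient of $x^{n-1}$ in $ax^j$. Then $\ell_j(x^i)$ is $0$ if $i+j<n-1$ and $1$ if $i+j=n-1$, so $\ell_0,\dots,\ell_{n-1}$ is a basis of $A^*$. Given $u,r,t$ as in (G1), put $m=\max(r,t)$ and take
\[
U=\langle 1,x^m,\dots,x^{(u-1)m}\rangle,\quad E=\langle 1,x,\dots,x^{r-1}\rangle,\quad F=\langle \ell_0,\dots,\ell_{t-1}\rangle .
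\]
The spaces $U*E$ and $U*F$ are spanned by the $x^{km+i}$ and the $\ell_{km+j}$ respectively, where $0\le k<u$, $0\le i<r$ and $0\le j<t$. In each family the indices are distinct and less than $n$, which gives the required dimensions. Also $\ell_j(x^{km+i})=0$, because $km+i+j\le um+\min(r,t)-2\le n-2$. This proves (G1).

Over a separable closure of $K$, the group $G$ is the diagonal torus of $\PGL_n$. The locus in $\G(k,A)$ where all Pl\"ucker coordinates are invertible is open, nonempty, $G$-stable and Galois stable. If $(g_1,\dots,g_n)$, with values in any ring, fixes a point of this locus, then the products $\prod_{i\in I}g_i$ with $|I|=k$ all coincide. Since $0<k<n$, all the $g_i$ are equal. This proves (G2).
\end{proof}

Condition (G1) is used only in the following lemma.

\begin{lem}\label{incidence}
Let $A$ be good, and let $\{M,N\}=\{A,A^*\}$.

\noindent{\rm i)} Suppose that $n=ur+t$, with $u\ge1$ and $0<t\le r$. Put $c=(u-1)(r-t)$. There is a bundle $\cV$ of weight $\pm1$ and rank $r+c$ on $B=\G(t,N)$ such that
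\[
\G(r,M)\sim\Gr_B(r,\cV).
\]
{\rm ii)} If $r<n$ is a positive divisor of $n$, then $\G(r,M)\sim\G(r,N)$.
\end{lem}

\begin{proof}
We have $n-ut=r+c\ge r$, so (G1) applies. It gives a subspace $U\subset A$ of dimension $u$ for which the subscheme
\[
I=\{(E,F):\ \dim U*E=ur,\ \ \dim U*F=ut,\ \ \langle U*E,F\rangle=0\}
\]
of $\G(r,M)\times\G(t,N)$ is nonempty. It is $G$-stable. The two dimension conditions are conditions of maximal rank, so they define stable open subsets $P\subset\G(r,M)$ and $Q\subset B$.

For $E$ in $P$, the space $(U*E)^\perp$ has dimension $n-ur=t$, so the third condition says that $F=(U*E)^\perp$. Thus $I$ is isomorphic to the open subset of $P$ where $(U*E)^\perp$ lies in $Q$.

For $F$ in $Q$, the spaces $(U*F)^\perp$ form an equivariant subbundle $\cV$ of the constant bundle $M$, of rank $n-ut=r+c$. By \eqref{adj}, the third condition says that $E\subset\cV_F$. Thus $I$ is also isomorphic to the open subset of $\Gr_B(r,\cV)$ where $E$ lies in $P$. This proves i).

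For ii), take $t=r$ and $u=n/r-1$. Then $c=0$, and $\Gr_B(r,\cV)=Q$.
\end{proof}

The remaining two lemmas hold for any algebra $A$. The first is a form of the no-name lemma.

\begin{lem}\label{noname}
Let $B$ be a generically free $G$-variety. After shrinking $B$, the following hold.

\noindent{\rm i)} A given bundle of weight $0$ and rank $m$ has a basis of invariant sections. In particular, its total space is equivariantly isomorphic to $B\times\A^m$.

\noindent{\rm ii)} Given a bundle $\cV$ of weight $\pm1$ and rank $v$, and a multiple $t$ of $\ind(B)$ with $0\le t\le v$, there is an equivariant decomposition $\cV=\cT\oplus\cW$ with $\cT$ of rank $t$.
\end{lem}

\begin{proof}
A bundle of weight $0$ is $G$-equivariant. It descends to the variety $B_0/G$, where it is trivial on a nonempty open subset. This proves i).

We claim that any bundle $\cT$ with the same weight as $\cV$, and of rank at most $v$, is a direct summand of $\cV$. By i), the bundles $\Hom(\cT,\cV)$ and $\Hom(\cV,\cT)$ have invariant bases $(f_\alpha)$ and $(g_\beta)$. Put $f=\sum x_\alpha f_\alpha$ and $g=\sum y_\beta g_\beta$. Then $\det(gf)$ is a polynomial in the $x_\alpha,y_\beta$ with coefficients in $K(B)$. It is nonzero, because the generic fibre of $\cT$ is a direct summand of that of $\cV$ as a vector space. Since $K$ is infinite, we can choose the $x_\alpha,y_\beta$ in $K$ with $\det(gf)\ne0$. Now $f$ and $g$ are equivariant, and $\cV=f(\cT)\oplus\ker g$ where $gf$ is invertible. This proves the claim.

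The integer $t$ is a $\mathbb Z$-linear combination of ranks of bundles of weight $\pm 1$. Taking duals and direct sums, we can write $t=\operatorname{rk}\cT_1-\operatorname{rk}\cT_2$, where $\cT_1$ and $\cT_2$ have the same weight as $\cV$. By the claim, $\cT_1\simeq\cT_2\oplus\cT$ for some $\cT$ of rank $t$. By the claim again, $\cT$ is a direct summand of $\cV$.
\end{proof}

\begin{lem}\label{chart}
Let $B$ be a generically free $G$-variety, let $\cV$ be a bundle of weight $\pm1$ and rank $v$ on $B$, and let $0\le t\le k\le v$.

\noindent{\rm i)} If $\ind(B)$ divides $t$, there is a bundle $\cW$ of weight $\pm1$ and rank $v-t$ on $B$ with
\[
\Gr_B(k,\cV)\sim\Gr_B(k-t,\cW)\times\A^{t(v-k)} .
\]
{\rm ii)} If $\ind(B)$ divides $k$, then $\Gr_B(k,\cV)\sim B\times\A^{k(v-k)}$.
\end{lem}

\begin{proof}
Write $\cV=\cT\oplus\cW$ as in Lemma~\ref{noname}~ii). Consider the open subset of $\Gr_B(k,\cV)$ formed by the subspaces $E$ which project onto $\cT$. To give such an $E$ is to give the subspace $E'=E\cap\cW$, of dimension $k-t$, together with the linear map $\cT\to\cW/E'$ whose graph is $E/E'$. This open subset is therefore the total space of $\Hom(\cT,\cW/\cE')$, where $\cE'$ is the tautological bundle on $\Gr_B(k-t,\cW)$. The bundle $\Hom(\cT,\cW/\cE')$ has weight $0$ and rank $t(v-k)$, and its base is generically free. So i) follows from Lemma~\ref{noname}~i). Assertion ii) is the case $t=k$.
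\end{proof}

\section{The main theorem}

\begin{thm}[Florence]\label{main}
Let $A$ be a good algebra of dimension $n$, let $0<r<n$, and put $d=\gcd(r,n)$. There is a $\PGL_1(A)$-equivariant birational equivalence
\[
\G(r,A)\sim\G(d,A)\times\A^{r(n-r)-d(n-d)},
\]
where the action on the affine space is trivial.
\end{thm}

\begin{proof}
We have $\G(r,A)\simeq\G(n-r,A^*)$ and $\gcd(n-r,n)=d$. Also $\G(d,A)\sim\G(d,A^*)$ by Lemma~\ref{incidence}~ii). It is therefore enough to show, for $r\le n/2$ and $\{M,N\}=\{A,A^*\}$, that $\G(r,M)\sim\G(d,N)\times\A^m$ for some $m$. The value of $m$ is forced by the dimensions.

If $r$ divides $n$, this is Lemma~\ref{incidence}~ii). Otherwise, write $n=ur+t$ with $0<t<r$. Then $u\ge2$ and $\gcd(t,r-t)=d$, so that
\begin{equation}\label{room}
c=(u-1)(r-t)\ \ge\ d .
\end{equation}
Let $B=\G(t,N)$, with tautological bundle $\cS$. By (G2), both $B$ and $\G(d,N)$ are generically free, and hence so are all the Grassmann bundles below.

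\smallskip
\emph{Splitting off an affine space.} By Lemma~\ref{incidence}~i), we have $\G(r,M)\sim\Gr_B(r,\cV)$, with $\cV$ of rank $r+c$. The index of $B$ divides $t$, the rank of $\cS$. So Lemma~\ref{chart}~i) gives a bundle $\cW$ of weight $\pm1$ on $B$ such that
\begin{equation}\label{split}
\G(r,M)\sim X\times\A^{tc},\qquad\text{where } X=\Gr_B(r-t,\cW).
\end{equation}

\emph{Adding a $d$-plane.} Let $Y=\Gr_B(d,\cS)$ be the variety of flags $D\subset F\subset N$ with $\dim D=d$ and $\dim F=t$. Put $Z=X\times_BY$. We compute $Z$ in two ways.

On the one hand, $Z=\Gr_X(d,\cS)$. The variety $X$ carries the bundle $\cS$, of rank $t$, and its own tautological bundle, of rank $r-t$. Its index therefore divides $d$, and Lemma~\ref{chart}~ii) gives
\begin{equation}\label{first}
Z\sim X\times\A^{d(t-d)} .
\end{equation}

On the other hand, let $\cD$ be the tautological bundle on $\G(d,N)$. Then
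\[
Z=\Gr_Y(r-t,\cW)\qquad\text{and}\qquad Y=\Gr_{\G(d,N)}(t-d,N/\cD).
\]
Both $Y$ and $\G(d,N)$ carry $\cD$, so their indices divide $d$, which divides $r-t$ and $t-d$. Two applications of Lemma~\ref{chart}~ii) give
\begin{equation}\label{second}
Z\sim Y\times\A^{(r-t)c}\sim\G(d,N)\times\A^{(r-t)c+(t-d)(n-t)} .
\end{equation}

\emph{Conclusion.} By \eqref{room}, the integer $e=tc-d(t-d)$ is nonnegative. Using \eqref{split}, \eqref{first} and \eqref{second} in turn, we obtain
\[
\G(r,M)\sim X\times\A^{d(t-d)}\times\A^{e}\sim Z\times\A^{e}\sim\G(d,N)\times\A^{m}.\qedhere
\]
\end{proof}

\begin{coro}
If $r$ and $n$ are coprime, the birational quotient $\G(r,A)/\PGL_1(A)$ is rational.
\end{coro}

\begin{proof}
The group $G$ is an open orbit in $\G(1,A)$, so $\G(r,A)\sim G\times\A^{(r-1)(n-r-1)}$.
\end{proof}

\section{Some applications of Theorem \ref{main}}

We recall how the theorem yields two known results on central simple algebras. The further applications in \cite[\S4]{Flo} can be derived from it as they are there.

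\begin{prop}[{\cite[Proposition 4.1]{Flo}}]\label{SB}
Let $C$ be a central simple algebra of degree $n$, let $0<r<n$, and put $d=\gcd(r,n)$. Then $SB(r,C)$ is birational to $SB(d,C)\times\A^{r(n-r)-d(n-d)}$.
\end{prop}

\begin{proof}
Choose an \'etale subalgebra $L\subset C$ of dimension $n$, and embed $L$ in $\End_K(L)$ by multiplication. Over a separable closure, both inclusions become that of the diagonal matrices. Hence the isomorphisms $\End_K(L)\to C$ which are the identity on $L$ form a torsor under $\PGL_1(L)$. Twisting by this torsor turns $\End_K(L)$ into $C$, and so turns $\G(k,L)=SB(k,\End_K(L))$ into $SB(k,C)$ for every $k$. Twisting preserves products and open immersions, and does not change a variety with trivial action. Apply it to the equivalence of Theorem~\ref{main} for $L$, which is good by Lemma~\ref{etale}.
\end{proof}

\begin{prop}[Krashen \cite{Kra}]
With the same notation, $SB(r,C)$ and $SB(r,C^{\mathrm{op}})$ are birational.
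\end{prop}

\begin{proof}
We have $SB(r,C^{\mathrm{op}})\simeq SB(n-r,C)$. Proposition~\ref{SB} gives the same birational model for $r$ and for $n-r$.
\end{proof}

\end{document}
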